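# STABLE BUNDLES ON RATIONAL SURFACES AND IRRATIONALITY OF CERTAIN MODULI SPACES OF PAIRS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For every rank that is not a power of 2, we construct a polarized rational surface with rational moduli spaces of stable bundles whose quotients by the automorphism group of the polarized surface are not stably rational. These quotients are the moduli spaces of pairs (surface, bundle), and their unramified Brauer groups vanish. We also show that every vector bundle of rank at least 3 on a surface is an extension of a stable bundle by a line bundle.

## 1. Introduction.

Let $X$ be a smooth complex projective surface with an ample divisor $H$, and let $\mathfrak M_H(r;c_1,c_2)$ be the moduli space of $H$-slope-stable bundles with the given rank and Chern classes. When $X$ is rational, it is an old problem to decide whether this space is rational. Li and Qin [16] settled some rank-3 cases on $\mathbb P^2$ by means of extensions, and Costa and Miró-Roig [11] treated many cases on other rational surfaces. Schofield [20] proved that on $\mathbb P^2$ the moduli space is birational to a space of tuples of $h\times h$ matrices up to conjugation, where $h=\gcd(r,c_1,\chi)$. It is therefore rational for $h\le 5$, the last case being a recent theorem of Belmans [2], and stably rational when $h$ divides 420 (see [4, 20]).

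These results classify bundles on a surface that is held fixed. If $(X,H)$ has automorphisms, the isomorphism classes of pairs consisting of the polarized surface and a bundle form a quotient of $\mathfrak M_H$. This leads to the following problem.

Question: *If $X$ and $\mathfrak M_H$ are rational, is the moduli space of pairs $\mathfrak M_H/\mathrm{Aut}(X,H)$ at least stably rational?*

We show that the answer is no, already in rank 3.

**Theorem A.** *Let $r$ be a positive multiple of an odd prime $p$. There are a rational surface $X$, an ample divisor $H$ with $\Gamma=\mathrm{Aut}(X,H)\cong(\mathbb Z/p)^2$, and a $\Gamma$-invariant divisor $c_1$, such that the following hold for $\mathfrak M=\mathfrak M_H(r;c_1,c)$ and all sufficiently large $c$.*

(i) *The variety $\mathfrak M$ is smooth and rational.*

(ii) *The unramified Brauer group of $\mathfrak M/\Gamma$ is zero.*

(iii) *The quotient $\mathfrak M/\Gamma$ is stably rational if and only if $p\nmid c$. If $p\mid c$, its smooth projective models have no decomposition of the diagonal, so it is not even retract rational.*

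Li and Qin [16] also asked whether a generic stable bundle of rank at least 3 on a surface is an extension of stable bundles of lower ranks. A short argument shows that this holds for all Chern classes, and that the bundle need be neither generic nor stable.

**Theorem B.** *Let $X$ be a smooth projective variety of dimension $d\ge2$, let $H$ be ample, and let $V$ be any vector bundle of rank $r>d$. For all sufficiently large $n$ there is an exact sequence*
$$0\to\mathcal O_X(-nH)\to V\to W\to0$$
*in which $W$ is an $H$-stable vector bundle.*

We have not been able to decide the rationality of $\mathfrak M_H$ itself on $\mathbb P^2$ for general $h$, and Theorem A does not settle that problem.

To prove Theorem A, we identify the stable birational type of $\mathfrak M/\Gamma$ with that of a linear quotient by an explicit $p$-group. The closest earlier examples of such quotients are Saltman's multiplicative invariant fields [19] and Bogomolov's examples [6]. Those are detected by the Brauer group, which vanishes here.

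Our argument draws on several known ideas. The comparison of residues of two Brauer classes is in the spirit of Colliot-Thélène and Ojanguren [7]. The use of a decomposition of the diagonal to write classes as Gysin images is standard (see [22]). Topological obstructions to being a Gysin image go back to Atiyah and Hirzebruch [1] and were developed by Benoist and Ottem [3]. Connective K-theory with divisible coefficients is used in a different way in [13], and irrational quotients with very simple K-theory appear in [24].

## 2. An obstruction to the stable rationality of certain linear quotients.

A smooth projective variety $S$ has a *decomposition of the diagonal* if
$$[\Delta_S]=[S\times\{s\}]+Z \tag{2.1}$$
in the Chow group of $S\times S$, where no component of $Z$ dominates the first factor. This property is a stable birational invariant, and it holds for retract rational varieties [8].

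We identify the roots of unity with $\mathbb Q/\mathbb Z$, and $\mathbb F_p$ with $\frac1p\mathbb Z/\mathbb Z$. Let $G$ be a finite group and $\beta\in H^2(G,\mathbb Q/\mathbb Z)$. For commuting $g,h\in G$, let $\beta(g,h)\in\mathbb Q/\mathbb Z$ be the commutator of their lifts to the central extension defined by $\beta$. This pairing is alternating, and $\beta(g,\cdot)$ is a character of the centralizer of $g$.

Let $W$ be a faithful representation of $G$ and $K=\mathbb C(W)^G$. Then $\beta$ gives a class in $\mathrm{Br}(K)$. A prime divisor $D$ on a normal model of $K$ has a cyclic inertia group in $G$, which is central in the decomposition group. For a generator $g_D$ of the inertia group that does not depend on $\beta$, the residue of $\beta$ is the character
$$\partial_D\beta:\ h\longmapsto\beta(g_D,h) \tag{2.2}$$
of the decomposition group. Indeed, the absolute Galois group of the completion of $K$ is $\hat{\mathbb Z}\times\mathrm{Gal}(\mathbb C(D))$, and the residue is the mixed Künneth component. By Bogomolov's theorem [6, 9], the unramified Brauer group of $K$ consists of the classes $\beta\in H^2(G,\mathbb Q/\mathbb Z)$ that vanish on all commuting pairs.

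**Definition 2.3.** Let $p$ be an odd prime and $\Gamma=\langle\sigma,\tau\rangle\cong(\mathbb Z/p)^2$. A finite $\Gamma$-set $\Omega$ is *admissible* if $\Gamma$ has no fixed point in $\Omega$, but every subgroup of order $p$ has one. We put
$$M=\mathbb F_p^\Omega/\mathbb F_p\mathbf 1,\qquad G_\Omega=M\rtimes\Gamma,$$
where $\mathbf 1=(1,\dots,1)$. Let $\alpha\in H^2(G_\Omega,\mathbb F_p)$ be the class of the central extension $\mathbb F_p^\Omega\rtimes\Gamma$. Let $\alpha_0$ be the pullback of a class in $H^2(\Gamma,\mathbb F_p)$ with $\alpha_0(\sigma,\tau)=1$.

**Lemma 2.4.** *Let $\Omega$ be admissible and $G=G_\Omega$.*

(i) *For each $g\in G$ there is $\lambda(g)\in\mathbb F_p$ such that $\alpha(g,h)=\lambda(g)\alpha_0(g,h)$ for all $h$ commuting with $g$.*

(ii) *No $\beta\in H^2(G,\mathbb Q/\mathbb Z)$ satisfies $\beta(g,h)=\lambda(g)^2\alpha_0(g,h)$ for all commuting pairs.*

(iii) *A class $\beta\in H^2(G,\mathbb Q/\mathbb Z)$ that vanishes on all commuting pairs is zero.*

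*Proof.* (i) Suppose that $\alpha_0(g,h)=0$. Then the images of $g$ and $h$ in $\Gamma$ lie in a subgroup $C$ of order $p$. Evaluation at a fixed point of $C$ splits the extension $\alpha$ over $M\rtimes C$, so $\alpha(g,h)=0$. Thus the character $\alpha(g,\cdot)$ vanishes on the kernel of $\alpha_0(g,\cdot)$, and is a multiple of it.

(ii) The pairs $(m,m')\in M^2$ for which $m\sigma$ and $m'\tau$ commute form the subgroup
$$\Lambda=\{(m,m'):(1-\tau)m=(1-\sigma)m'\}.$$
Let $\beta$ be any class that vanishes on all pairs in $M$, and let $\hat G$ be its central extension. The preimage $\hat M$ of $M$ is abelian, and is a $\Gamma$-module under conjugation. Writing hats for lifts, we have for $(m,m')\in\Lambda$
$$\beta(m\sigma,m'\tau)=\beta(\sigma,\tau)+(1-\tau)\hat m-(1-\sigma)\hat m'. \tag{2.5}$$
So $\beta(m\sigma,m'\tau)-\beta(\sigma,\tau)$ is additive on $\Lambda$.

In particular, $\ell(m,m')=\alpha(m\sigma,m'\tau)$ is a homomorphism $\Lambda\to\mathbb F_p$. Every orbit in $\Omega$ has size divisible by $p$, so
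$$\mathbf 1\in(1-\sigma)\mathbb F_p^\Omega+(1-\tau)\mathbb F_p^\Omega.$$
Hence $\ell$ is surjective. A class as in (ii) vanishes on pairs in $M$ and takes the value $\ell^2$ on $\Lambda$. Then $\ell^2$ would be additive, which is impossible for odd $p$.

(iii) Here $\hat\sigma$ and $\hat\tau$ commute. So $N=(1-\sigma)\hat M+(1-\tau)\hat M$ is a normal subgroup of $\hat G$ with abelian quotient. By (2.5), $N\cap\mathbb Q/\mathbb Z=0$. The divisible group $\mathbb Q/\mathbb Z$ is therefore a direct summand of $\hat G/N$, and the extension splits. □

We shall see that a decomposition of the diagonal would produce the class excluded by (ii). For this we need a model of $W$ with many fixed divisors and with simple equivariant topological K-theory. In the next three lemmas, $G$ is any finite group.

**Definition 2.6.** Let $Y$ be a smooth projective $G$-variety. A *fixed component* of $Y$ is a connected component of $Y^A$ for some subgroup $A\subset G$, possibly trivial. We call $Y$ *even* if, for every fixed component $Z$ and every subgroup $N$ preserving $Z$, the group $K^0_N(Z)$ is torsion free and $K^1_N(Z)=0$.

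Fixed schemes of finite groups are smooth. Hence the scheme-theoretic intersection of two fixed components is a disjoint union of fixed components.

**Lemma 2.7.** *The projective space of a representation is even. The blow-up of an even variety along a $G$-stable disjoint union of fixed components of positive codimension is even.*

*Proof.* The first assertion follows from the equivariant projective bundle theorem [21].

Let $Y'\to Y$ be a blow-up as in the statement, with center $C$ and normal bundle $\mathcal N$. Let $Z'$ be a component of $(Y')^A$, preserved by $N$.

If $Z'$ lies in the exceptional divisor, it is the projectivization of an $A$-eigenbundle of $\mathcal N$ over a component $B$ of $C^A$. The group $N$ preserves $B$ and this eigenbundle, so $K_N^*(Z')$ is a sum of copies of $K_N^*(B)$.

Otherwise $Z'$ is the blow-up along $Z\cap C$ of a component $Z$ of $Y^A$, and $N$ preserves $Z$. By the blow-up formula, $K_N^*(Z')$ is the sum of $K_N^*(Z)$ and of copies of groups $K^*_{N_B}(B)$. Here $B$ is a component of $Z\cap C$ and $N_B$ is its stabilizer. In both cases $Z'$ has the required property. □

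**Lemma 2.8.** *Let $W$ be a representation containing the regular representation. There is an even variety $Y$ with a birational $G$-morphism to $\mathbb P(W\oplus\mathbb C)$, an isomorphism over the free locus, such that every $g\ne1$ fixes pointwise a prime divisor that is preserved by the centralizer of $g$.*

*Proof.* First, the translates of a fixed component $Z$ can be made disjoint by blow-ups as in Lemma 2.7 that do not affect the generic point of $Z$. Consider all components of intersections of translates of $Z$, including the translates themselves. The members of least dimension are pairwise disjoint, and each is contained in or disjoint from any other member. If their dimension is less than $\dim Z$, blow them up.

The strict transforms of the remaining members are fixed components. All intersections are smooth as schemes, so the intersection of two strict transforms is the strict transform of the intersection. We may therefore repeat the step until only the translates of $Z$ remain.

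Now fix $g$ of order $m>1$ and a primitive $m$-th root of unity $\zeta$. Start with the component $Z=\mathbb P(W^g\oplus\mathbb C)$ of the fixed locus of $g$. The eigenvalues of $g$ on its normal bundle $\mathcal N$ have the form $\zeta^a$ with $1\le a<m$, and $a=1$ occurs. Separate the translates of $Z$, blow them up, and replace $Z$ by $\mathbb P(\mathcal N_\zeta)$, where $\mathcal N_\zeta$ is the $\zeta$-eigenbundle.

The new $Z$ is again a component of the fixed locus of $g$ preserved by the centralizer. Its normal eigenvalues are $\zeta$ and the $\zeta^{a-1}$ with $a\ge2$. After finitely many steps all eigenvalues equal $\zeta$, and one more step makes $Z$ a divisor. We do this for each $g$ in turn, taking strict transforms throughout. □

**Lemma 2.9.** *Let $Y$ be an even variety with a faithful $G$-action, and let $S\to Y/G$ be a projective resolution. Let $S^\circ\subset S$ be an open subset mapping isomorphically onto an open subset of $Y/G$. If $S$ has a decomposition of the diagonal, then the restriction map*
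$$H^3(S,\mathbb Q/\mathbb Z)\to H^3(S^\circ,\mathbb Q/\mathbb Z)$$
*is zero.*

*Proof.* We use the natural maps from connective K-theory $ku$ to ordinary cohomology and to periodic K-theory, all with coefficients in $\mathbb Q/\mathbb Z$. They commute with Gysin maps. Let $\xi\in H^3(S,\mathbb Q/\mathbb Z)$.

We first lift $\xi$ to $ku^3(S;\mathbb Q/\mathbb Z)$. For each component $Z_k$ of the cycle $Z$ in (2.1), choose a prime divisor of $S$ that contains $\mathrm{pr}_1(Z_k)$ and is smooth at its generic point. Let $j_k:D_k\to S$ be a resolution of this divisor that is an isomorphism over its smooth locus. Then $Z_k$ lifts to $D_k\times S$. Letting (2.1) act on $\xi$, we get
$$\xi=\sum_k j_{k*}\chi_k,\qquad \chi_k\in H^1(D_k,\mathbb Q/\mathbb Z).$$

Each $\chi_k$ is a character of finite order, so it is pulled back from a lens space of large dimension. A lens space has no $\mathbb Q/\mathbb Z$-cohomology in positive even degrees. Hence all Atiyah–Hirzebruch differentials vanish on $\chi_k$, and it lifts to $ku^1(D_k;\mathbb Q/\mathbb Z)$. Pushing forward gives a lift $\tilde\xi$ of $\xi$. Let $\kappa\in K^3(S;\mathbb Q/\mathbb Z)$ be its image.

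Next we show that $\kappa|_{S^\circ}=0$. Let $Y^\circ\subset Y$ be the preimage of $S^\circ$. An equivariant resolution of the graph of $Y\dashrightarrow S$ gives morphisms $b:Y'\to Y$ and $q:Y'\to S$, with $b$ an isomorphism over $Y^\circ$. Since $Y$ is even, $K_G^3(Y;\mathbb Q/\mathbb Z)=0$. Thus $b_*q^*\kappa=0$, and so $q^*\kappa$ vanishes in $K_G^3(Y^\circ;\mathbb Q/\mathbb Z)$.

Push forward along the finite map $Y^\circ\to S^\circ$ and take the $G$-invariant part. By the projection formula, $u\cdot\kappa|_{S^\circ}=0$, where $u\in K^0(S^\circ)$ is the invariant part of $q_*1$. At a general point, $q_*1$ is the regular representation, so $u$ has rank one. As $S^\circ$ has the homotopy type of a connected finite complex, $u$ is a unit. Hence $\kappa|_{S^\circ}=0$.

Finally, the map $ku^3(S^\circ;\mathbb Q/\mathbb Z)\to K^3(S^\circ;\mathbb Q/\mathbb Z)$ is injective. Indeed, the cofiber theory $Q$ has homotopy groups $\mathbb Q/\mathbb Z$ in degrees $-2,-4,\dots$ only. So $Q^2(S^\circ)=Q^2(\mathrm{pt})$, and $K^2(\mathrm{pt};\mathbb Q/\mathbb Z)$ maps onto this group. It follows that $\tilde\xi$, and with it $\xi$, vanishes on $S^\circ$. □

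We can now prove the main result of this section.

**Theorem 2.10.** *Let $\Omega$ be admissible and let $W$ be a faithful representation of $G=G_\Omega$. Then a smooth projective model of $W/G$ has trivial Brauer group and has no decomposition of the diagonal.*

*Proof.* The first assertion follows from Lemma 2.4 (iii) and Bogomolov's theorem.

For the second, the no-name lemma [9] allows us to assume that $W$ contains the regular representation. Take $Y$ from Lemma 2.8. Choose a resolution $S\to Y/G$ on which the ramification divisor of $\alpha_0$ has simple normal crossings. We may take it to be an isomorphism over an open set $S^\circ$ containing all codimension-one points of $Y/G$. Suppose that $S$ has a decomposition of the diagonal.

For a prime divisor $D\subset S$, put $\lambda_D=\lambda(g_D)$. By (2.2) and Lemma 2.4 (i),
$$\partial_D\alpha=\lambda_D\,\partial_D\alpha_0 .$$
We claim that $(\lambda_D^2\,\partial_D\alpha_0)_D$ is a cocycle in the residue complex
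$$\mathrm{Br}(K)\to\bigoplus_{D\in S^{(1)}}H^1(\mathbb C(D),\mathbb Q/\mathbb Z)\to\bigoplus_{x\in S^{(2)}}\mathbb Q/\mathbb Z. \tag{2.11}$$

At most two components $D,D'$ of the ramification divisor of $\alpha_0$ pass through a point $x$ of codimension two. Let $e,e'\in\mathbb F_p$ be the residues at $x$ of $\partial_D\alpha_0$ and $\partial_{D'}\alpha_0$, a missing term being zero. Since (2.11) is a complex, the classes $\alpha_0$ and $\alpha$ give
$$e+e'=0,\qquad \lambda_De+\lambda_{D'}e'=0.$$
So either $e=e'=0$ or $\lambda_D=\lambda_{D'}$. In both cases $\lambda_D^2e+\lambda_{D'}^2e'=0$, which proves the claim.

By Bloch–Ogus theory [5], the middle cohomology of (2.11) injects into $H^3(S,\mathbb Q/\mathbb Z)$. The same holds for $S^\circ$, compatibly with restriction. By Lemma 2.9, our cocycle is a coboundary on $S^\circ$. Thus there is $\beta\in\mathrm{Br}(K)$ with
$$\partial_D\beta=\lambda_D^2\,\partial_D\alpha_0\quad\text{for every prime divisor }D\subset Y/G. \tag{2.12}$$

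Let $U\subset W$ be the free locus. By (2.12), $\beta$ is unramified on $U/G$. The complement of $U$ has codimension at least two, so $U$ has only constant units and $\mathrm{Pic}(U)=\mathrm{Br}(U)=0$. By purity and the Hochschild–Serre spectral sequence, $\beta$ comes from $H^2(G,\mathbb Q/\mathbb Z)$.

Let $g\neq1$ commute with $h$, and let $D$ be the image of the divisor that Lemma 2.8 provides for $g$. Then $g$ is a power of $g_D$, and $h$ lies in the decomposition group. By (2.2) and (2.12),
$$\alpha(g,h)=\lambda_D\,\alpha_0(g,h),\qquad\beta(g,h)=\lambda_D^2\,\alpha_0(g,h).$$
If $\alpha_0(g,h)\ne0$, then $\lambda_D=\lambda(g)$. So in all cases $\beta(g,h)=\lambda(g)^2\alpha_0(g,h)$, contradicting Lemma 2.4 (ii). □

## 3. Irrationality of certain moduli spaces of pairs.

Fix $r$ and $p$ as in Theorem A, and let $\Gamma=\mu_p\times\mu_p$ act on $\mathbb P^2$ by scaling the affine coordinates $x,y$. Let $X_0\to\mathbb P^2$ be the smooth toric blow-up over the origin whose fan has the rays
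$$(1,0),\ (1,1),\ \dots,\ (1,p-1),\ (0,1),\ (-1,-1).$$
The first $p+1$ rays reduce to the $p+1$ lines of $\mathbb F_p^2$. So the stabilizers in $\Gamma$ of the general points of the corresponding toric curves are exactly the subgroups of order $p$.

Choose one $\Gamma$-orbit of size $p$ on each of these curves. Add free orbits, if necessary, to obtain a set $\Omega\subset X_0$ with $|\Omega|>r$. This $\Gamma$-set is admissible.

Let $X$ be the blow-up of $X_0$ at $\Omega$, with exceptional curves $E_i$, and put $c_1=\sum_{i\in\Omega}E_i$. Let $\pi:X\to\mathbb P^2$ be the natural map and $x_i=\pi(E_i)$. Write $L$ for the pullback of a line, and $f$ for the fiber class of the ruling of $X$ by lines through the origin.

The curves contracted by $\pi$ have linearly independent classes. So there is a $\Gamma$-invariant ample divisor $H_0$ that has different degrees on contracted curves in different $\Gamma$-orbits. Put $H=H_0+mL$, where $m$ exceeds all these degrees and is so large that $H\cdot(K_X+f)<0$. This is possible because $L\cdot(K_X+f)=-2$.

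**Lemma 3.1.** $\mathrm{Aut}(X,H)=\Gamma$.

*Proof.* The contracted curves are exactly the irreducible curves of $H$-degree less than $m$. An automorphism preserving the class of $H$ therefore preserves each $\Gamma$-orbit of contracted curves, and descends to $\mathbb P^2$.

There it preserves the chosen $\mu_p$-orbits on the lines $x=0$ and $y=0$. Hence it preserves these lines and fixes the origin. On each line it is a Möbius transformation that fixes $0$ and preserves a coset of $\mu_p$. Since $p\ge3$, it preserves the circle through that coset, so it is a rotation by an element of $\mu_p$. Thus the automorphism lies in $\Gamma$. □

By [15], for $c$ sufficiently large both $\mathfrak M=\mathfrak M_H(r;c_1,c)$ and the moduli space $\mathfrak N$ of stable bundles on $\mathbb P^2$ with invariants $(r;0,c)$ are nonempty. We fix such a $c$.

We use two irreducibility theorems, both for fixed rank $r\ge2$ and fixed Chern classes. On $\mathbb P^2$, the stack of torsion free sheaves with $\mathrm{Ext}^2(F,F(-1))=0$ is smooth and irreducible [14]. On $X$, the same is true of the stack of torsion free sheaves with $\mathrm{Ext}^2(V,V(-f))=0$ [23]. Such sheaves are called *prioritary*. By Serre duality and stability, all bundles in $\mathfrak N$ and $\mathfrak M$ are prioritary. In particular, both spaces are smooth and irreducible.

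**Definition 3.2.** Let $\mathfrak P$ be the variety of isomorphism classes of data $(F,(\ell_i)_{i\in\Omega})$, where $F\in\mathfrak N$ and $\ell_i$ is a line in the fiber $F_{x_i}$. It is a fiber product of Brauer–Severi schemes over $\mathfrak N$.

**Lemma 3.3.** *The group $\Gamma$ acts faithfully on $\mathfrak P$, and $\mathfrak P$ is $\Gamma$-equivariantly birational to $\mathfrak M$.*

*Proof.* An element $\gamma\ne1$ moves some $i\in\Omega$. An isomorphism $\gamma^*F\cong F$, if one exists, is unique up to a scalar. It cannot match $\ell_{\gamma i}$ with $\ell_i$ when these lines are general. So the action is faithful.

Given $(F,(\ell_i))$, let $V\subset\pi^*F(c_1)$ be the subsheaf of sections whose polar part along each $E_i$ lies in $\ell_i\otimes\mathcal O_{E_i}(E_i)$. This is a vector bundle, and
$$0\to\pi^*F\to V\to\bigoplus_{i\in\Omega}\mathcal O_{E_i}(E_i)\to0$$
shows that its Chern classes are $c_1$ and $c$. The bundle $V$ determines $F=(\pi_*V)^{**}$ and the lines $\ell_i$.

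A nonzero map $V\to V(K_X+f)$ would induce a nonzero map $F\to F(-2)$, so $V$ is prioritary. In the same way, $V$ is simple. Moreover,
$$\dim\mathfrak P=2rc-(r^2-1)+(r-1)|\Omega|=1-\chi(V,V),$$
because $c_1^2=-|\Omega|$. These pairwise nonisomorphic simple bundles are therefore dense in the irreducible stack of prioritary sheaves. So the general one is $H$-stable, and we obtain an equivariant, dominant and generically injective map $\mathfrak P\dashrightarrow\mathfrak M$. □

**Lemma 3.4.** *The variety $\mathfrak P$ is rational.*

*Proof.* Over $\mathbb C(\mathfrak N)$, the Brauer–Severi varieties $\mathbb P(F_x)$ for $x\in\mathbb P^2(\mathbb C)$ have the same dimension and the same Brauer class, namely the obstruction to a universal bundle. Hence they are isomorphic. So $\mathfrak P$ is birational to the $|\Omega|$-fold fiber power of $\mathbb P(F_x)$ for one point $x$ on a fixed line $\ell_\infty$.

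Since $\mathrm{Ext}^2(F,F(-1))=0$, deformations of $F$ map onto those of $F|_{\ell_\infty}$. Thus the general $F$ is trivial on $\ell_\infty$. A choice of $r+1$ general points of $\mathbb P(F_x)$ is then the same as a trivialization of $F|_{\ell_\infty}$ up to a scalar. Therefore $\mathfrak P$ is birational to
$$\mathfrak N^{\rm fr}\times(\mathbb P^{r-1})^{|\Omega|-r-1},$$
where $\mathfrak N^{\rm fr}$ is the moduli space of sheaves framed along $\ell_\infty$.

The rationality of $\mathfrak N^{\rm fr}$ is well known, and we recall the reason. By [18, Theorem 2.1], it is the quotient by $GL_c$ of the space of stable solutions of $[B_1,B_2]+IJ=0$. Here $B_1,B_2$ are $c\times c$ matrices, $I$ is $c\times r$, and $J$ is $r\times c$. This quotient is smooth and connected [12].

When $B_1$ is diagonal with distinct entries, the equation determines the off-diagonal entries of $B_2$. It also requires $I_kJ^k=0$, where $I_k$ is the $k$-th row of $I$ and $J^k$ is the $k$-th column of $J$. The diagonal entries of $B_1,B_2$ and the matrices $J^kI_k$ thus identify $\mathfrak N^{\rm fr}$ birationally with $\mathrm{Sym}^c(\mathbb C^2\times O)$, where $O$ is the rational variety of nilpotent $r\times r$ matrices of rank one. Symmetric powers of rational varieties are rational [17]. □

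Next, we write $\mathfrak P/\Gamma$ as a linear quotient. For $F\in\mathfrak N$ we have
$$\chi(F(k))=r\,\frac{(k+1)(k+2)}2-c\equiv-c\pmod p. \tag{3.5}$$
Let $n$ be the least nonnegative integer with $\chi(F(n))>0$, and put
$$e=\chi(F(n))>0,\qquad a=-\chi(F(n-1))\ge0,\qquad b=r+a-e.$$
With $b_\pm=\max(\pm b,0)$, define
$$\mathcal A=\mathcal O(-n-2)^{a}\oplus\mathcal O(-n-1)^{b_-},\qquad \mathcal B=\mathcal O(-n-1)^{b_+}\oplus\mathcal O(-n)^{e}.$$
Then $[F]=[\mathcal B]-[\mathcal A]$ in $K_0(\mathbb P^2)$. The following resolution of Gaeta type is standard (compare [10]).

**Lemma 3.6.** *The general $F\in\mathfrak N$ is the cokernel of a general map $\varphi:\mathcal A\to\mathcal B$, which is injective on every fiber. Every isomorphism between two such cokernels lifts uniquely to an element of $\mathrm{Aut}\,\mathcal A\times\mathrm{Aut}\,\mathcal B$.*

*Proof.* The bundle $\mathcal A^*\otimes\mathcal B$ is globally generated, and the expected codimension of the degeneracy locus is $r+1>2$. So a general $\varphi$ is injective on every fiber. Let $F$ be its cokernel.

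Line bundles on $\mathbb P^2$ have no $H^1$, and those of degree at least $-2$ have no $H^2$. It follows that
$$\mathrm{Ext}^1(\mathcal A,F(-1))=\mathrm{Ext}^2(\mathcal B,F(-1))=\mathrm{Ext}^1(\mathcal B,F)=0 .$$
Hence $F$ is prioritary, and the Kodaira–Spencer map
$$\mathrm{Hom}(\mathcal A,\mathcal B)\to\mathrm{Hom}(\mathcal A,F)\to\mathrm{Ext}^1(F,F)$$
is surjective. The first assertion now follows from the irreducibility of the prioritary stack. The second follows from $\mathrm{Hom}(\mathcal B,\mathcal A)=\mathrm{Ext}^1(\mathcal B,\mathcal A)=0$. □

**Theorem 3.7.** *If $p\mid c$, then $\mathfrak M/\Gamma$ is stably birational to $W/G_\Omega$ for a faithful representation $W$ of $G_\Omega$. If $p\nmid c$, then $\mathfrak M/\Gamma$ is stably rational.*

*Proof.* All quotients below are understood birationally. Let $\tilde T=(\mathbb C^*)^\Omega$. The group $\tilde T\rtimes\Gamma$ acts monomially on $\mathbb C^\Omega=\bigoplus\mathbb C\epsilon_i$. Fix an orbit $\Omega_0\subset\Omega$ of size $p$, and let $\chi_0(t)=\prod_{i\in\Omega_0}t_i$. This is a $\Gamma$-invariant character of $\tilde T$.

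We make $\mathcal A$ and $\mathcal B$ equivariant under $\tilde T\rtimes\Gamma$, using the natural $\Gamma$-linearization of $\mathcal O(1)$ and the following actions on the multiplicity spaces. If $p\mid c$, then $a,b,e$ are divisible by $p$ by (3.5), and we take sums of copies of the monomial representation $\mathbb C^{\Omega_0}$. If $p\nmid c$, we take trivial representations. Put
$$R=\mathrm{Hom}(\mathcal A,\mathcal B)\oplus\bigoplus_{i\in\Omega}\mathrm{Hom}(\mathbb C\epsilon_i,\mathcal B_{x_i}),$$
$$\mathcal K=\Big(\bigoplus_{i\in\Omega}\mathrm{Hom}(\mathbb C\epsilon_i,\mathcal A_{x_i})\Big)\rtimes(\mathrm{Aut}\,\mathcal A\times\mathrm{Aut}\,\mathcal B).$$
The group $\mathcal G=\mathcal K\rtimes(\tilde T\rtimes\Gamma)$ acts linearly on $R$, with the first factor of $\mathcal K$ acting by
$$(w_i)\cdot(\varphi,(v_i))=(\varphi,(v_i+\varphi w_i)).$$

To a general $(\varphi,(v_i))$ we associate $F=\mathrm{coker}\,\varphi$ and the images $\ell_i\subset F_{x_i}$ of the $v_i$. By Lemmas 3.3 and 3.6, this identifies $R/\mathcal G$ with $\mathfrak M/\Gamma$. Since $F$ is simple, the generic stabilizer is a central subgroup $\mathbb C^*$ acting trivially on $R$. It consists of the elements acting by one and the same scalar on $\mathcal A$, $\mathcal B$ and $\mathbb C^\Omega$.

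We use the following observation. Suppose that $\mathcal K'\rtimes Q$ acts generically freely on a variety $R'$. The generic fiber of
$$R'/Q\dashrightarrow R'/(\mathcal K'\rtimes Q) \tag{3.8}$$
is a torsor under a twisted form of $\mathcal K'$. Suppose that this form is an extension of the unit group of a separable algebra by a unipotent group. Then it is rational and, by Hilbert's Theorem 90, has no nontrivial torsors. So the two sides of (3.8) are stably birational.

The hypothesis holds for $\mathcal K'=\mathcal K$ and $\mathcal K'=\mathcal K\rtimes\tilde T$ in the two cases below. Indeed, the twisting acts by inner automorphisms on the general linear factors and by permutations on $\tilde T$.

**Case 1:** $p\mid c$. The generic stabilizer is the group of scalars in $\tilde T$. Put $T=\tilde T/\mathbb C^*$. Then $\mathcal K\rtimes(T\rtimes\Gamma)$ acts generically freely on $R$. By (3.8), $\mathfrak M/\Gamma$ is stably birational to $R/(T\rtimes\Gamma)$.

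Let $(t,s)\in T\times\mathbb C^*$ act on $R$ through $t$, on a line $\mathbb C$ by $s$, and on a further copy of $\mathbb C^\Omega$ by the characters $t_i^p\chi_0(t)^{-1}s$. Let $\Gamma$ act trivially on the line and permute the coordinates of $\mathbb C^\Omega$. By the no-name lemma,
$$(R\oplus\mathbb C\oplus\mathbb C^\Omega)\big/\big((T\times\mathbb C^*)\rtimes\Gamma\big) \tag{3.9}$$
is stably birational to $R/(T\rtimes\Gamma)$.

The point $(1,\dots,1)$ has a dense orbit in the last summand. Its stabilizer is isomorphic, by projection, to
$$T[p]\rtimes\Gamma=(\mu_p^\Omega/\mu_p)\rtimes\Gamma=G_\Omega .$$
So (3.9) is birational to $(R\oplus\mathbb C)/G_\Omega$. This representation is faithful, since $T\rtimes\Gamma$ acts generically freely on $R$.

**Case 2:** $p\nmid c$. By (3.5), there are integers $u,v$ with $ue+vp=1$. Let $\delta$ be the character of $\mathrm{Aut}\,\mathcal B$ given by the determinant on the multiplicity space of $\mathcal O(-n)$. Then $\psi=\delta^u\chi_0^v$ is a character of $\mathcal G$ that restricts to the identity character of the central $\mathbb C^*$.

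So $\mathcal G$ acts generically freely on $R\oplus\mathbb C_\psi$, with quotient $\mathfrak M/\Gamma$. By (3.8) with $Q=\Gamma$, this quotient is stably birational to $(R\oplus\mathbb C_\psi)/\Gamma$. The latter is rational, because $\Gamma$ is abelian and acts linearly. □

*Proof of Theorem A.* The automorphism group is given by Lemma 3.1, and (i) follows from Lemmas 3.3 and 3.4. If $p\nmid c$, then (ii) and (iii) follow from Theorem 3.7. If $p\mid c$, they follow from Theorems 3.7 and 2.10. □

**Remark 3.10.** For $r=p=3$ no free orbits are needed, and $X$ is obtained from $\mathbb P^2$ by fourteen blow-ups. The argument does not apply when $r$ is a power of 2, since squaring is additive on $\mathbb F_2$ and Lemma 2.4 (ii) fails.

## 4. Vector bundles as extensions of stable bundles by line bundles.

The idea is to prescribe the quotient on a curve first, and then to lift the resulting section.

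*Proof of Theorem B.* Write $V(n)=V\otimes\mathcal O_X(nH)$. Let $C\subset X$ be a smooth curve of genus at least 2 that is a complete intersection of members of a very ample system $|kH|$. Such a curve carries stable bundles of every rank and determinant.

For $0\le n\le r-2$, choose a stable bundle $W_n$ on $C$ of rank $r-1$ and determinant $(\det V)(n)|_C$. Define $W_n$ for all $n\ge0$ by $W_{n+r-1}=W_n(1)$. Every $W_n$ is then stable, with determinant $(\det V)(n)|_C$.

By Serre's theorems, for large $n$ the bundles $V(n)$ and $V^*|_C\otimes W_n$ are globally generated, and the restriction map
$$H^0(X,V(n))\to H^0(C,V(n)|_C) \tag{4.1}$$
is surjective. A general map $V|_C\to W_n$ is onto, since its degeneracy locus has expected codimension two. Comparing determinants shows that its kernel is $\mathcal O_C(-n)$. Thus $V(n)|_C$ has a nowhere vanishing section with stable quotient.

By (4.1) and the openness of stability, a general section $s$ of $V(n)$ restricts to a section with the same property. Since $r>d$, it also vanishes nowhere on $X$. So $W=\mathrm{coker}(s:\mathcal O_X(-n)\to V)$ is a vector bundle, and $W|_C$ is stable.

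By openness again, $W|_{C'}$ is stable for a general complete intersection $C'$ of the same type. Let $W'\subset W$ be a saturated subsheaf with $0<\mathrm{rk}\,W'<r-1$. It is a subbundle outside a set of codimension two, which a general $C'$ avoids. Hence
$$k^{d-1}\mu_H(W')=\mu(W'|_{C'})<\mu(W|_{C'})=k^{d-1}\mu_H(W),$$
and $W$ is $H$-stable. □
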